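\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}
\title[Gauge Equivalence Is Not Borel]{Gauge Equivalence of Deformation Quantizations Is Not Borel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{exa}[equation]{Example}
\newtheorem{setup}[equation]{Setup}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Tr}{\mathsf{Tr}}
\newcommand{\pa}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}

\begin{document}

\begin{abstract}
The star products quantizing a symplectic form are classified by a series of cohomology classes. We prove that no classification of this kind exists for general Poisson brackets. On every affine space of dimension at least $23$ in characteristic $0$, and on every differentiable manifold of dimension at least $19$, there is a Poisson bracket for which gauge equivalence of quantizations is not a Borel relation. On affine space the same holds for isomorphism, Morita equivalence and derived equivalence of the generic fibers, with polynomial, entire or smooth functions. For formal Poisson brackets given by finitely many rational numbers, gauge equivalence is a $\Sigma^1_1$-complete problem. The proofs embed systems of linear differential equations into the Deligne groupoid.
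\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

Fix a field $\K$ of characteristic $0$ and a commutative $\K$-algebra $C$. A \emph{star product} on $C[[\hbar]]$ is an associative $\K[[\hbar]]$-bilinear product $\star$, with unit $1$, which reduces modulo $\hbar$ to the product of $C$. It \emph{quantizes} the Poisson bracket $\hbar^{-1}(a\star b-b\star a) \bmod \hbar$. Its \emph{generic fiber} is the $\K((\hbar))$-algebra $(C((\hbar)),\star)$. Two star products are \emph{gauge equivalent} if there is a $\K[[\hbar]]$-algebra isomorphism between them that is the identity modulo $\hbar$. A \emph{formal Poisson bracket} is a $\K[[\hbar]]$-bilinear Poisson bracket on the commutative algebra $C[[\hbar]]$ which is zero modulo $\hbar$. Gauge equivalence of formal Poisson brackets is defined in the same way. All these notions also make sense modulo $\hbar^N$.

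We call $C$ a \emph{function algebra in $n$ variables} if it is one of the following:
\begin{itemize}
\item the polynomial ring in $n$ variables over $\K$;
\item the ring of entire functions on $\C^n$, with $\K=\C$;
\item the ring $C^\infty(\R^n,\K)$, with $\K=\R$ or $\C$.
\end{itemize}
A star product or formal Poisson bracket is \emph{defined over $\Q$} if it is a series of bidifferential operators whose coefficients are polynomials over $\Q$. It then makes sense on every function algebra.

Kontsevich's theorem \cite{Ko} matches the gauge equivalence classes of star products with those of formal Poisson brackets. It does not describe either set. On a symplectic manifold there is a description: a quantization is determined by its characteristic class, a series of de Rham classes \cite{De, NT, BCG}. One would like a complete invariant for the quantizations of an arbitrary Poisson bracket, with values in Poisson cohomology or in some other tractable space. We show that there is none.

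A \emph{tree} is a nonempty set of finite sequences of natural numbers that is closed under taking initial segments. An \emph{infinite branch} is an infinite sequence all of whose initial segments are in the tree. Let $T_0$ be the tree of constant sequences $(2k+1,\dots,2k+1)$ of length at most $k$, for $k\in\N$. It contains arbitrarily long sequences but has no infinite branch. Let $\Tr$ be the set of trees containing $T_0$, with the product topology. We give sets of star products the $\hbar$-adic topology. So a star product depends continuously on $T\in\Tr$ if each of its coefficients depends on only a finite part of $T$.

Here is our main result.

\begin{thm} \label{thm:A}
Let $n\ge 23$. There is a Poisson bracket $\pi$ on the polynomial ring in $n$ variables over $\Q$, and there are star products $\star_T$ and $\star'_T$ defined over $\Q$, quantizing $\pi$ and depending continuously on $T\in\Tr$, such that the following hold on every function algebra in $n$ variables.
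\begin{enumerate}
\item $\star_T$ and $\star'_T$ are gauge equivalent modulo every power of $\hbar$.
\item If $T$ has an infinite branch, then they are gauge equivalent.
\item If $T$ has no infinite branch, then their generic fibers are not derived equivalent over $\K((\hbar))$. In particular the generic fibers are neither isomorphic nor Morita equivalent over $\K((\hbar))$.
\end{enumerate}
There are also formal Poisson brackets with these properties, where \textup{(3)} says that the generic fibers are not isomorphic as Poisson $\K((\hbar))$-algebras.
\end{thm}

\begin{cor} \label{cor:A}
Gauge equivalence of the quantizations of $\pi$ is not a Borel relation. Neither is any relation lying between gauge equivalence and derived equivalence of the generic fibers. If $\K$ is countable, gauge equivalence of the differential quantizations of $\pi$ is a complete analytic set.
\end{cor}

The first two assertions remain true for any topology coarser than the $\hbar$-adic one. They rule out every Borel assignment of invariants whose values are compared by a Borel equivalence relation. An example of such an invariant is a sequence of Poisson cocycles, computed order by order and compared modulo coboundaries. In algebraic terms, the obstruction theory for gauge equivalence has to be continued beyond any given countable ordinal (Corollary \ref{cor:rank}).

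The same phenomenon occurs in the original setting of \cite{Ko}, whatever the topology of the manifold. On a manifold, star products and gauge equivalences are taken to be series of (bi)differential operators, as usual.

\begin{thm} \label{thm:B}
Let $X$ be a differentiable manifold of dimension at least $19$. There is a compactly supported Poisson bracket on $X$, with quantizations $\star_T$ and $\star'_T$ depending continuously on $T\in\Tr$, which are gauge equivalent if and only if $T$ has an infinite branch. Hence gauge equivalence of the quantizations of this bracket is not Borel. The same is true for formal Poisson brackets.
\end{thm}

In these two theorems the tree is stored in the tail of a power series. The next theorem shows that the complexity is already present for finite data.

\begin{thm} \label{thm:C}
For some $n$ there are a formal Poisson bracket $\omega$ and a computable sequence of formal Poisson brackets $\omega_e$ \textup{(}$e\in\N$\textup{)} in $n$ variables, all defined over $\Q$ and of degree at most $2$ in $\hbar$, such that the set
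\[ \{ e\in\N \mid \omega_e \text{ is gauge equivalent to } \omega \} \]
is the same for all function algebras and is $\Sigma^1_1$-complete. In particular it is not arithmetical. The same set describes gauge equivalence for the star products whose commutation relations are given by $\omega_e$ and $\omega$.
\end{thm}

All three theorems rest on one intermediate result. It concerns \emph{transport systems}. These are linear differential equations $L(u)=g$, where $L=\sum_j M_j\xi_j$ for constant matrices $M_j$ and vector fields $\xi_j$. See Definition \ref{dfn:ts}, which also explains the harmless condition of being radial.

\begin{thm} \label{thm:D}
To each radial transport system $L(u)=g$ in the variables $y_1,\dots,y_l$ one can attach two explicit star products, defined over $\Q$, with these properties.
\begin{enumerate}
\item If $L(u)=g$ has a solution over $\Q[y][[\hbar]]$, then they are gauge equivalent.
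\item If their generic fibers are derived equivalent for some function algebra, then $L(u)=cg$ has a solution over $C^\infty(\R^l,\C)[[\hbar]]$ for some nonzero $c\in\C[[\hbar]]$.
\end{enumerate}
\end{thm}

The two parts are Proposition \ref{prop:gauge} and Theorem \ref{thm:converse}, which treat formal Poisson brackets as well. The difficulty is in part (2), since an arbitrary equivalence need not respect any of the structure used in the construction. We get around this by expressing solvability through an intrinsic property of the algebra: that some derivation sends some central element to $1$.

We end the introduction with the relation to earlier work. Our starting point is Yekutieli's paper \cite{Ye1}. For a smooth affine variety and a complete parameter algebra, it identifies the deformations of the structure sheaf with the Deligne crossed groupoid. By \cite[Theorem 0.1]{Ye1}, our results for polynomial rings are therefore also statements about sheaf deformations of affine space. The papers \cite{Ye1, Ye2} stress that complete parameter algebras need a treatment of their own. Theorem \ref{thm:A} shows how much is lost by passing to artinian quotients. For the positive classification results in algebraic geometry see \cite{BK, Ye3}.

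Proving that a classification problem is not Borel by a reduction from trees is a standard strategy. It was used for countable structures by Friedman and Stanley \cite{FS}, and in ergodic theory by Foreman, Rudolph and Weiss \cite{FRW}; see also \cite{FW, FG}. Solecki \cite{So} used trees of cosets to produce non-Borel orbit relations of abelian Polish groups, and the linear algebra in Section \ref{sec:trees} is in that spirit. The use of Euler operators to encode Diophantine equations, needed only in Section \ref{sec:finite}, is classical; see \cite{Ad, DL}. Detecting triviality of a family by lifting a derivation of the base is the Kodaira--Spencer argument, as used for instance in \cite{Ka}. We know of no earlier non-Borel result in deformation quantization. We do not claim that the bounds $23$ and $19$ are optimal.

\section{Transport Systems and Trees} \label{sec:trees}

This section contains no deformation theory. We write down a system of two linear differential equations that is solvable exactly when a given tree has an infinite branch.

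\begin{dfn} \label{dfn:ts}
A \emph{transport system} in the variables $y=(y_1,\dots,y_l)$, $l\ge1$, consists of:
\begin{itemize}
\item vector fields $\xi_1,\dots,\xi_d$ in the variables $y$, with coefficients in $\Q[y][[\hbar]]$;
\item rational $s\times r$ matrices $M_1,\dots,M_d$, whose columns together span $\Q^s$;
\item a vector $g\in\Q[y]^s$.
\end{itemize}
For a column $u$ of $r$ functions let $L(u):=\sum_j M_j\,\xi_j(u)$. A \emph{solution} is an element $u\in\Q[y][[\hbar]]^r$ with $L(u)=g$. Solutions modulo $\hbar^N$ are defined likewise. The system is \emph{radial} if $\xi_d=\sum_i y_i\pa_{y_i}$ and $M_d=0$.
\end{dfn}

Any transport system can be made radial by appending one more pair $(\xi,M)$. This does not change $L$.

Take $l\ge4$, and put $x_1:=y_1+\sqrt{-1}\,y_2$ and $x_2:=y_3+\sqrt{-1}\,y_4$. Let
\[ \rho_1:=y_1\pa_{y_2}-y_2\pa_{y_1}, \qquad \rho_2:=y_3\pa_{y_4}-y_4\pa_{y_3} \]
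be the rotation fields. They are tangent to the torus $\T\subset\R^l$ on which $|x_1|=|x_2|=1$ and the other coordinates vanish.

We identify the nonempty finite sequences of natural numbers with the positive integers, in such a way that the sequence $(0)$ is identified with $1$. For $b=(j_1,\dots,j_k)$ let
\[ b^+:=(j_1,\dots,j_{k-1},j_k+1), \qquad b^\downarrow:=(j_1,\dots,j_k,0). \]
Given $T\in\Tr$, with indicator function $1_T$, consider these equations in unknown power series $a_1,a_2,\dots$:
\begin{equation} \label{eq:rows}
a_1=c, \qquad \hbar^{b}\bigl(\hbar a_b-\hbar a_{b^+}-1_T(b)\,a_{b^\downarrow}\bigr)=0 \quad (b\ge1).
\end{equation}
Write them as $\sum_{k\ge1} m_{bk}a_k=c\,\delta_{b0}$ for $b\ge0$, with $m_{bk}\in\hbar^b\Z[\hbar]$. Put $e_0:=1$ and $e_b:=\max(b,b^+,b^\downarrow)$, so that $m_{bk}=0$ for $k>e_b$. Define
\[ \kappa_T:=2\sum_{b\ge0}\ \sum_{k=1}^{e_b} m_{bk}\,\operatorname{Re}(x_1^b)\,\operatorname{Re}(x_2^k)\,|x_2|^{2(e_b-k)}\ \in\ \Q[y][[\hbar]]. \]
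This series depends continuously on $T$, and modulo $\hbar$ it is independent of $T$.

\begin{dfn}
The transport system $S_T$ is
\begin{equation} \label{eq:ST}
\rho_1(u_1)=0, \qquad \kappa_T\,\rho_2(u_1)+\rho_2(u_2)=|x_2|^2 .
\end{equation}
Thus $r=s=2$ and $d=3$. The vector fields are $\rho_1$, $\rho_2$, $\kappa_T\rho_2$, and the matrices are the elementary matrices $E_{11}$, $E_{22}$, $E_{21}$.
\end{dfn}

\begin{prop} \label{prop:tree}
Let $T\in\Tr$.
\begin{enumerate}
\item Each sequence of length $N$ in $T$ gives a solution of $S_T$ modulo $\hbar^N$, compatibly with passage to initial segments. An infinite branch gives a solution.
\item Suppose that $L(u)=cg$ holds on $\T$, for some $u\in C^\infty(\T,\C)[[\hbar]]^2$ and some nonzero $c\in\C[[\hbar]]$. Then $T$ has an infinite branch.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $(j_1,\dots,j_N)\in T$. Put $a_b:=\hbar^k$ if $b=(j_1,\dots,j_k,j)$ with $0\le k<N$ and $j\le j_{k+1}$, and put $a_b:=0$ otherwise. Then $a_b-a_{b^+}$ and $a_{b^\downarrow}$ both vanish unless $b=(j_1,\dots,j_k)$ for some $1\le k\le N$. For such $b$ we have $\hbar(a_b-a_{b^+})=\hbar^k\equiv a_{b^\downarrow}$ modulo $\hbar^N$. So \eqref{eq:rows} holds modulo $\hbar^N$ with $c=1$.

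Let $u_1:=\sum_k a_k\operatorname{Im}(x_2^k)/k$. Then $\rho_1(u_1)=0$ and $\rho_2(u_1)=\sum_k a_k\operatorname{Re}(x_2^k)$. For $k,k'\ge1$, the average of $2\operatorname{Re}(x_2^k)\operatorname{Re}(x_2^{k'})$ over the rotations of $x_2$ is $\delta_{kk'}|x_2|^{2k}$. Hence the average of $\kappa_T\rho_2(u_1)$ is
\[ \sum_b \operatorname{Re}(x_1^b)\,|x_2|^{2e_b}\sum_k m_{bk}a_k\ \equiv\ |x_2|^2 \pmod{\hbar^N}. \]
The operator $\rho_2$ is injective, and so bijective, on the finite dimensional space of rational polynomials with average zero and bounded degree. So modulo $\hbar^N$ there is a unique $u_2$ of average zero satisfying \eqref{eq:ST}. Compatibility is clear from the construction. An infinite branch gives a solution in the limit.

\medskip\noindent
(2) Let $\phi_1,\phi_2$ be the angles on $\T$. The function $u_1$ depends only on $\phi_2$. Let $a_k\in\C[[\hbar]]$ be the coefficient of $\cos k\phi_2$ in the Fourier series of $\rho_2(u_1)$. Averaging the second equation over $\phi_2$ gives $\sum_b\cos(b\phi_1)\sum_k m_{bk}a_k=c$. So \eqref{eq:rows} holds.

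Suppose that $a_{(j_1,\dots,j_k,0)}\ne0$. This is true for $k=0$, since $a_1=c$. Fourier coefficients of a smooth function tend to $0$, so the series $a_{(j_1,\dots,j_k,j)}$ tend to $0$ coefficientwise as $j\to\infty$. Hence there is $j_{k+1}$ such that $b:=(j_1,\dots,j_{k+1})$ has $a_b\ne a_{b^+}$. By \eqref{eq:rows} we get $b\in T$ and $a_{b^\downarrow}\ne0$. Repeating this step produces an infinite branch.
\end{proof}

\section{The Deformations Attached to a Transport System} \label{sec:constr}

Here we attach to a transport system two star products and two formal Poisson brackets, and show that a solution gives gauge equivalences between them.

\begin{setup} \label{setup}
A transport system is given, as in Definition \ref{dfn:ts}. We introduce variables $\la_1,\dots,\la_d$ and $t_1,\dots,t_r$. Let $V$ be the $\Q$-span of the monomials $\la_jt_i$. Let $\beta:V\to\Q^s$ be the linear surjection sending $\la_jt_i$ to the $i$-th column of $M_j$. We choose a basis $Q_1,\dots,Q_{dr-s}$ of $\operatorname{Ker}\beta$ and a linear section $\iota$ of $\beta$. We work on the affine space with coordinates
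\[ y_1,\dots,y_l,\quad \la_1,\dots,\la_d,\quad \sigma_1,\dots,\sigma_d,\quad t_1,\dots,t_r,\quad w_1,\dots,w_{dr-s},\quad z,\ p,\ q . \]
Its dimension is
\begin{equation} \label{eq:dim}
n=l+2d+r+(dr-s)+3 .
\end{equation}
\end{setup}

Define a polynomial $G:=\iota(g)\in V\otimes\Q[y]$ and two vector fields
\[ v:=\sum_j\la_j\xi_j, \qquad
v':=\sum_k\Bigl(Q_k\,\pa_{w_k}-w_k\sum_i\frac{\pa Q_k}{\pa t_i}\,\pa_{t_i}\Bigr)+\sum_j\la_j^3\,\pa_{\sigma_j}. \]
Neither field differentiates the $\la_j$, and they have no other variable in common. So $[v,v']=0$.

Let $B$ be the ring of power series in $\hbar$ whose coefficients are rational polynomials in the coordinates other than $p$ and $q$. For $\ep\in\{0,1\}$ our deformations are given by the relations
\begin{equation} \label{eq:rel}
[f,f']=0,\quad [p,f]=\hbar\,v(f),\quad [q,f]=\hbar\,v'(f),\quad [q,p]=\ep\,\hbar^2zG \qquad (f,f'\in B).
\end{equation}

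In the Poisson case these are the brackets of the bivector
\[ \hbar\,\pa_p\wedge v+\hbar\,\pa_q\wedge v'+\ep\,\hbar^2zG\,\pa_q\wedge\pa_p . \]
The only nontrivial Jacobi identity among the coordinates is the one for $(p,q,f)$. It follows from $[v,v']=0$.

In the associative case we use Ore extensions. In the basis $p^i$ over $B$, the product of the Ore extension $B[p;\hbar v]$ is
\[ a*b=\sum_{k\ge0}\frac{\hbar^k}{k!}\,\pa_p^k(a)\,v^k(b). \]
Since $[v,v']=0$, this algebra has a derivation $D$ with $D|_B=v'$ and $D(p)=\ep\hbar zG$. Expanding $D(p^i)=\sum_{j<i}p^j*D(p)*p^{i-1-j}$ gives
\[ D=v'+\ep z\sum_{k\ge1}\frac{\hbar^k}{k!}\,v^{k-1}(G)\,\pa_p^k . \]
In the basis $p^iq^j$ over $B$, the product of $B[p;\hbar v][q;\hbar D]$ is
\begin{equation} \label{eq:star}
a\star b=\sum_{k\ge0}\frac{\hbar^k}{k!}\,\pa_q^k(a)*D^k(b).
\end{equation}
An identity between polydifferential operators that holds on polynomials holds identically. So \eqref{eq:star} is a star product defined over $\Q$. It satisfies \eqref{eq:rel}, and it quantizes
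\begin{equation} \label{eq:pi}
\pi:=\pa_p\wedge (v \bmod \hbar)+\pa_q\wedge v' .
\end{equation}

For a function algebra $C$ in $n$ variables, we write $A_\ep$ for $C[[\hbar]]$ with either of the two structures. To treat them together, we let $\star$ denote the product, which is the commutative one in the Poisson case. We let $[-,-]$ denote the commutator or the Poisson bracket. An element is \emph{central} if all its brackets vanish. A \emph{derivation} must be a derivation of both operations.

\begin{lem} \label{lem:basic}
Let $a,b,f\in A_\ep$, with $f$ independent of $p$ and $q$.
\begin{enumerate}
\item $f\star a=fa$. The element $z$ is central. If $a$ is also independent of $p$ and $q$, then $[a,f]=0$.
\item $[p,a]\equiv\hbar\,v(a)$ and $[q,a]\equiv\hbar\,v'(a)$ modulo $z$.
\item $[a,f]\equiv\hbar\bigl(\pa_p(a)\,v(f)+\pa_q(a)\,v'(f)\bigr)$ modulo $\hbar^2$.
\item $a\star b-ab$ and $[a,b]$ vanish where $\la=0$.
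\item $\pa_p$, $\pa_q$ and the $\pa_{\sigma_j}$ are derivations of $A_\ep$, and $\pa_z$ is a derivation of $A_0$.
\end{enumerate}
\end{lem}

\begin{proof}
All of this is read off from the formulas. For (4), note that $G$ and all the coefficients of $v$, $v'$ and $D$ vanish where $\la=0$. For (5), the variables in question do not occur in any coefficient.
\end{proof}

We shall use Yekutieli's theorem \cite[Theorem 0.5(2)]{Ye1}. It says that on a smooth algebra over a field of characteristic $0$, every gauge equivalence between two differential star products is a series of differential operators. This holds both over $\Q[[\hbar]]$ and modulo $\hbar^N$.

\begin{prop} \label{prop:gauge}
A solution $u$ of the transport system gives a gauge equivalence $\Phi:A_1\to A_0$. It is a series of differential operators in $\pa_p$ and $\pa_q$, whose coefficients are rational polynomials independent of $p$, $q$ and $\sigma$. The same holds modulo $\hbar^N$, compatibly with lowering $N$.
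\end{prop}

\begin{proof}
Put $\alpha:=\sum_iu_it_i$. Then $v(\alpha)\in V\otimes\Q[y][[\hbar]]$, and $\beta(v(\alpha))=L(u)=g=\beta(G)$. So $v(\alpha)-G=\sum_kb_kQ_k$ for unique $b_k\in\Q[y][[\hbar]]$. With $\gamma:=\sum_kb_kw_k$ we obtain
\[ G=v(\alpha)-v'(\gamma). \]
Therefore in $A_0$ we have
\[ [q-\hbar z\alpha,\ p-\hbar z\gamma]=\hbar^2z\bigl(v(\alpha)-v'(\gamma)\bigr)=\hbar^2zG . \]
First let $C$ be the polynomial ring over $\Q$. The assignment
\[ f\mapsto f \ \ (f\in B), \qquad p\mapsto p-\hbar z\gamma, \qquad q\mapsto q-\hbar z\alpha \]
respects the relations \eqref{eq:rel}. So it defines a homomorphism $\Phi:A_1\to A_0$ that is the identity modulo $\hbar$.

This homomorphism is a series of differential operators, by Taylor's formula in the Poisson case, and by the theorem just quoted in the associative case. It is $B$-linear by Lemma \ref{lem:basic}(1), so it involves only $\pa_p$ and $\pa_q$. It commutes with the derivations $\pa_p$, $\pa_q$, $\pa_{\sigma_j}$, because it does so on the coordinates. So its coefficients are as claimed. Being differential, $\Phi$ is a gauge equivalence on every function algebra. The same construction works modulo $\hbar^N$.
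\end{proof}

\section{Derivations and Central Elements} \label{sec:der}

We keep Setup \ref{setup}, and prove a strong converse to Proposition \ref{prop:gauge}. Write $A_\ep^\circ:=A_\ep[\hbar^{-1}]$. Derivations of $A^\circ_\ep$ are $\K((\hbar))$-linear, but are not assumed to be continuous. Let $Y$ be the linear subspace on which all coordinates except $y$ vanish.

The first lemma is local along $Y$. It holds, with the same proof, when $C$ is the ring of smooth functions on an open set $\Omega\subset\R^n$ and $Y$ is replaced by $Y\cap\Omega$.

\begin{lem} \label{lem:key}
Let $\delta$ be a derivation of $A_1^\circ$, and put $c:=\delta(z)|_Y$. Then $\xi_j(c)=0$ for all $j$. Moreover $L(u)=cg$ for some column $u$ of Laurent series in $\hbar$ whose coefficients are functions on $Y$.
\end{lem}

\begin{proof}
Derivations preserve the center, so $\delta(z)$ is central. By Lemma \ref{lem:basic}(2) we have $v(\delta z)\equiv0$ modulo $z$. Applying $\pa_{\la_j}$ and restricting to $Y$ gives $\xi_j(c)=0$.

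Now apply $\delta$ to the relation $[q,p]=\hbar^2\,G\star z$. By Lemma \ref{lem:basic}(1,2) the result is
\begin{equation} \label{eq:KS}
v'(\delta p)-v(\delta q)\equiv\hbar\,G\,\delta(z) \pmod z .
\end{equation}
For $F\in C((\hbar))$ define
\[ \Pi(F):=\sum_{i,j}\bigl(\pa_{\la_j}\pa_{t_i}F\bigr)\big|_Y\ \beta(\la_jt_i). \]
The operator $\Pi$ kills all multiples of $z$, of $w_k$ and of $\la_j^3$. For $H\in V\otimes\Q[y]$ we have $\Pi(HF)=F|_Y\,\beta(H)$. It follows that $\Pi(v'(F))=0$ and $\Pi(GF)=F|_Y\,g$. We also have $\Pi(v(F))=L(\pa_tF|_Y)$, where $\pa_tF$ is the column with entries $\pa_{t_i}F$. Applying $\Pi$ to \eqref{eq:KS} gives $L(u)=cg$ for $u:=-\hbar^{-1}\pa_t(\delta q)|_Y$.
\end{proof}

The next lemma removes the reference to the particular element $z$.

\begin{lem} \label{lem:center}
Assume the transport system is radial, and let $C$ be a function algebra. Suppose $\zeta\in A_1^\circ$ is central and $\delta$ is a derivation with $\delta(\zeta)=1$. Then $\delta(z)$ does not vanish at the origin.
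\end{lem}

\begin{proof}
There are three steps.

\medskip\noindent
Step 1. We show that $\zeta=\sum_k\hbar^k\zeta_k$ is independent of $p$ and $q$. If not, let $\zeta_k$ be the first coefficient that depends on them. By Lemma \ref{lem:basic}(1,3), for each coordinate $f$ other than $p,q$ we have
\[ \pa_p(\zeta_k)\,v(f)+\pa_q(\zeta_k)\,v'(f)\equiv0 \pmod\hbar . \]
Nonzero polynomials are not zero divisors in $C$. Taking $f=\sigma_1$ gives $\pa_q\zeta_k=0$. The polynomial $v(y_1) \bmod \hbar$ is nonzero, since it contains the monomial $\la_dy_1$. So taking $f=y_1$ gives $\pa_p\zeta_k=0$. This is a contradiction.

\medskip\noindent
Step 2. We show that the first derivatives of $\zeta$ with respect to $y$, $\sigma$, $t$ and $w$ vanish at the origin. On $z=0$ we have $v(\zeta)=v'(\zeta)=0$. As in Lemma \ref{lem:key}, the first equation gives $\xi_d(\zeta|_Y)=0$. Since $\xi_d$ is the radial field, $\zeta|_Y$ is constant.

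On the subspace where all coordinates except $\la$ vanish, the second equation reads $\sum_j\la_j^3\,\pa_{\sigma_j}\zeta=0$. Its cubic Taylor term shows that $\pa_{\sigma_j}\zeta(0)=0$.

The quadratic Taylor term of the second equation at the origin is
\[ \sum_k\pa_{w_k}\zeta(0)\,Q_k(\la,t)-\sum_kw_k\,Q_k\bigl(\la,\pa_t\zeta(0)\bigr)=0 . \]
The $Q_k$ are linearly independent, so $\pa_{w_k}\zeta(0)=0$. Also $Q(\la,\pa_t\zeta(0))=0$ for all $Q\in\operatorname{Ker}\beta$. Since $M_d=0$, we may take $Q=\la_dt_i$, and this gives $\pa_{t_i}\zeta(0)=0$.

\medskip\noindent
Step 3. Let $\chi:A_1^\circ\to\K((\hbar))$ be evaluation at the origin. By Lemma \ref{lem:basic}(4) it is multiplicative and kills brackets. We have $\hbar\,\la_j\star\la_j\star\la_j=[q,\sigma_j]$, and $\delta^3$ sends a bracket to a sum of brackets. Since $\chi(\la_j)=0$, the Leibniz rule gives
\[ 0=\chi\bigl(\delta^3(\la_j\star\la_j\star\la_j)\bigr)=6\,\chi(\delta\la_j)^3 . \]
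So $\chi(\delta\la_j)=0$. By Steps 1 and 2, Taylor's formula and Lemma \ref{lem:basic}(1), there is a finite expansion
\[ \zeta=\zeta(0)+\pa_z\zeta(0)\,z+\sum_j\pa_{\la_j}\zeta(0)\,\la_j+\sum_{f,f'}f\star f'\star\zeta_{f,f'} , \]
where $f,f'$ run over the coordinates other than $p,q$, and $\zeta_{f,f'}\in A_1^\circ$. Applying $\chi\circ\delta$ gives $1=\pa_z\zeta(0)\,\chi(\delta z)$.
\end{proof}

\begin{thm} \label{thm:converse}
Assume the transport system is radial, and let $C$ be a function algebra. In the associative case suppose that $A_0^\circ$ and $A_1^\circ$ are derived equivalent over $\K((\hbar))$. In the Poisson case suppose that they are isomorphic over $\K((\hbar))$. Then $L(u)=cg$ for some $u\in C^\infty(\R^l,\C)[[\hbar]]^r$ and some nonzero $c\in\C[[\hbar]]$.
\end{thm}

\begin{proof}
The algebra $A_0^\circ$ has a derivation sending a central element to $1$, since $\pa_z(z)=1$. This property is preserved by isomorphisms. It is also preserved by derived equivalences. Indeed, derived equivalent algebras over a field have isomorphic Hochschild cohomology as Gerstenhaber algebras \cite{Ri, Kel, AK}, and the bracket $\mathrm{HH}^1\times\mathrm{HH}^0\to\mathrm{HH}^0$ is, up to sign, the action of derivations on the center.

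So $A_1^\circ$ has a central element $\zeta$ and a derivation $\delta$ with $\delta(\zeta)=1$. Let $c$ and $u$ be as in Lemma \ref{lem:key}. The radial field kills $c$, so $c$ is constant. It is nonzero by Lemma \ref{lem:center}. After multiplying by a power of $\hbar$, both $c$ and $u$ are power series.

If $C$ is a polynomial ring, the coefficients of $c$ and $u$ generate a countable subfield of $\K$, and we embed that subfield in $\C$. In all cases we then restrict $u$ to $\R^l$.
\end{proof}

\section{Deformations of Affine Space} \label{sec:affine}

\begin{proof}[Proof of Theorem \textup{\ref{thm:A}}]
Make the system $S_T$ radial. Then $d=4$ and $r=s=2$, so \eqref{eq:dim} gives $n=l+19$, where $l\ge4$ is arbitrary. The matrices $M_j$ do not depend on $T$, so we can use the same $Q_k$ and $\iota$ for all $T$. Let $\star_T$ and $\star'_T$ be the star products \eqref{eq:star} for $\ep=0$ and $\ep=1$, and define the formal Poisson brackets likewise.

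The tree enters only through $\kappa_T$. So these structures depend continuously on $T$, and the bracket \eqref{eq:pi} does not depend on $T$. Since $T$ contains $T_0$, it has sequences of every length. Parts (1) and (2) now follow from Propositions \ref{prop:tree}(1) and \ref{prop:gauge}. Part (3) follows from Theorem \ref{thm:converse}, restriction to $\T$, and Proposition \ref{prop:tree}(2).
\end{proof}

\begin{proof}[Proof of Corollary \textup{\ref{cor:A}}]
The trees with an infinite branch form a complete analytic subset of the space of all trees \cite[Theorem 27.1]{Kec}. Doubling all entries and adjoining $T_0$ is a continuous map into $\Tr$, and it does not affect the existence of an infinite branch. So the trees in $\Tr$ with an infinite branch also form a complete analytic set. In particular this set is not Borel. By Theorem \ref{thm:A} it is the preimage of each of the relations in question under the continuous map $T\mapsto(\star_T,\star'_T)$. Hence none of them is Borel.

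If $\K$ is countable, the differential quantizations of $\pi$ form a closed subset of a countable product of countable discrete sets, and so a Polish space. The same goes for the series of differential operators. By \cite[Theorem 0.5(2)]{Ye1}, gauge equivalence is the projection of a closed set of triples $(\star,\star',\Phi)$ in the product of these spaces. So it is analytic, and by the first paragraph it is complete analytic.
\end{proof}

Given two star products, consider all gauge equivalences between them modulo $\hbar^N$, for all $N$, ordered by reduction. This is a tree in the order theoretic sense, and its infinite branches are the true gauge equivalences. If there are none, the tree has an ordinal rank. The rank is at least $\omega$ when the star products are equivalent to all finite orders. Higher ranks measure how far the finite order equivalences can be chosen compatibly.

\begin{cor} \label{cor:rank}
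For every countable ordinal $\alpha$ there are two inequivalent quantizations of $\pi$ whose tree of finite order gauge equivalences has rank at least $\alpha$.
\end{cor}

\begin{proof}
Take $T\in\Tr$ with no infinite branch and of rank at least $\alpha$. Propositions \ref{prop:tree}(1) and \ref{prop:gauge} give a map from $T$ to the tree of finite order gauge equivalences from $\star'_T$ to $\star_T$. It preserves lengths and the order. Such a map cannot lower the rank.
\end{proof}

The weakest of these phenomena, that equivalence to all finite orders does not imply equivalence, already occurs in dimension $4$.

\begin{exa}
On $\K[x,y,z,p][[\hbar]]$ consider the formal Poisson brackets $\hbar\,\pa_p\wedge(\xi+\ep g\,\pa_z)$ for $\ep=0,1$, where
\[ \xi:=x\pa_y+\hbar(x\pa_x+y\pa_y), \qquad g:=\sum_{k\ge1}\hbar^{k+2}y^k . \]
The equation $\xi(f_k)=\hbar^{k+2}y^k$ has a unique solution that is homogeneous of degree $k$ in $x,y$, namely
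\[ f_k=\sum_{j=0}^k(-1)^jk^{-j-1}\hbar^{k+1-j}(x\pa_y)^j(y^k). \]
It has $\hbar$-adic order exactly $1$. The substitutions $z\mapsto z-f_1-\dots-f_N$ give gauge equivalences to all finite orders.

A true gauge equivalence would give a central element $F\equiv z$ modulo $\hbar$ for the second bracket. It is independent of $p$. Solving $F=0$ for $z$ gives $f\in\hbar\K[x,y][[\hbar]]$ with $\xi(f)=g$. The homogeneous component of $f$ of degree $k\ge1$ is then $f_k$. So the coefficient of $\hbar$ in $f$ is not a polynomial, a contradiction.
\end{exa}

\section{Deformations of Differentiable Manifolds} \label{sec:smooth}

In this section we cut off the deformations of Section \ref{sec:constr}, so that they fit inside any manifold.

\begin{proof}[Proof of Theorem \textup{\ref{thm:B}}]
We use the system $S_T$ itself, without making it radial. Then $d=3$ and $n=l+15$, and we choose $l\ge4$ so that $n=\dim X$. We write the proof for star products. The Poisson case is identical.

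\medskip\noindent
Step 1. Let $\varrho$ be the sum of the squares of all coordinates except $p,q,\sigma_1,\sigma_2,\sigma_3$. Each $\hbar$-coefficient of $v$ is a combination of $\rho_1$ and $\rho_2$, so it kills $\varrho$. Since $Q_k$ is linear in $t$, we also have $v'(\varrho)=0$. Choose a smooth function $\psi$ of $\varrho$, equal to $1$ for $\varrho\le3$ and to $0$ for $\varrho\ge4$.

Write \eqref{eq:star} as $\sum_k\hbar^k\mu_k$. Each bidifferential operator $\mu_k$ commutes with multiplication by $\psi$ in both arguments. Hence $\sum_k(\hbar\psi)^k\mu_k$ is a star product: the coefficient of $\hbar^k$ in its associator is $\psi^k$ times the original one.

This star product is invariant under translations in $p$, $q$ and $\sigma$. So it descends to $X':=(\R/\Z)^5\times\R^{n-5}$, where it equals the pointwise product outside a compact set. The $5$-torus embeds in $\R^6$ with trivial normal bundle. So $X'$ is diffeomorphic to an open subset of $\R^n$, and hence of $X$. Extending by the pointwise product, for $\ep=0$ and $\ep=1$, we get star products $\star_T$ and $\star'_T$ on $X$. They quantize $\psi\pi$ and depend continuously on $T$.

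\medskip\noindent
Step 2. Suppose $T$ has an infinite branch. Let $\Phi=\sum_k\hbar^k\Phi_k$ be the gauge equivalence given by Propositions \ref{prop:tree}(1) and \ref{prop:gauge}. The operators $\Phi_k$ commute with $\psi$ and with the translations. So $\sum_k(\hbar\psi)^k\Phi_k$ intertwines the two cut off products, descends to $X'$, and extends by the identity to $X$.

\medskip\noindent
Step 3. Conversely, let $\Psi$ be a gauge equivalence from $\star'_T$ to $\star_T$. As it consists of differential operators, we can restrict it to $\{\varrho<3\}\subset X'$ and lift it to the covering space $\Omega:=\{\varrho<3\}\subset\R^n$. There $\psi=1$, so $\delta:=\Psi^{-1}\circ\pa_z\circ\Psi$ is a derivation of $A_1$ on $\Omega$. It satisfies $\delta(z)\equiv1$ modulo $\hbar$.

By Lemma \ref{lem:key} we have $L(u)=cg$ on $Y\cap\Omega$, where $c\equiv1$ modulo $\hbar$ and $\rho_1(c)=\rho_2(c)=0$. The torus $\T$ lies in $Y\cap\Omega$, because $\varrho=2$ on it. On $\T$ the series $c$ is a nonzero constant. After multiplying by a power of $\hbar$, Proposition \ref{prop:tree}(2) shows that $T$ has an infinite branch.

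That the relation is not Borel now follows as in Corollary \ref{cor:A}.
\end{proof}

\section{Deformations Given by Finite Data} \label{sec:finite}

To prove Theorem \ref{thm:C} we replace the series $\kappa_T$ by a Diophantine equation. We need two classical facts. The first is due to Kleene: there is a uniformly computable sequence of trees $U_e$ such that the set of $e$ for which $U_e$ has an infinite branch is $\Sigma^1_1$-complete \cite[Chapter 16]{Ro}. The second is the theorem of Davis, Putnam, Robinson and Matiyasevich: every computably enumerable subset of $\N^2$ is the projection of the set of zeros in $\N^m$ of an integer polynomial \cite{Ma}.

\begin{proof}[Proof of Theorem \textup{\ref{thm:C}}]
Step 1. Number the pairs $(e,b)$, where $e\in\N$ and $b$ is a finite sequence, computably by $\N$. Let $E\subset\N^2$ be the set of pairs (parent, child) in the disjoint union of the trees $U_e$, and let $r_e$ be the number of the root of $U_e$. Every number has at most one parent, and $r_e$ has none.

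Replacing natural number variables by sums of four squares, we find a polynomial $P=\sum_\nu P_\nu Z^\nu\in\Z[Z_1,\dots,Z_m]$ with two properties. Every zero of $P$ in $\Z^m$ has $(Z_1,Z_2)\in E$, and every element of $E$ extends to a zero in $\N^m$.

Let $x_0,\dots,x_m$ be complex coordinates, let $\rho_j$ be the rotation field of $x_j$, and put $\theta_j:=-\sqrt{-1}\,\rho_j$. Thus $\theta_j(x^\nu)=\nu_jx^\nu$. Consider these conditions on a series $f$ of functions of $x_1,\dots,x_m$:
\begin{equation} \label{eq:dioph}
P(\theta_1,\dots,\theta_m)f=0, \qquad f(x,1,1,\dots,1)-\hbar f(1,x,1,\dots,1)=c\,x^{r_e}.
\end{equation}
Suppose $r_e=a_0,a_1,\dots$ is an infinite branch of $U_e$. Extend each $(a_k,a_{k+1})$ to a zero $\nu(k)\in\N^m$ of $P$. Then $f:=\sum_k\hbar^kx^{\nu(k)}$ satisfies \eqref{eq:dioph} with $c=1$.

Conversely, suppose $f$ is a power series of smooth functions on the unit torus that satisfies \eqref{eq:dioph} with $0\ne c\in\C[[\hbar]]$. Its Fourier coefficients are supported on the zeros of $P$. So the Fourier coefficients $\varphi(a,b)$ of $f(x_1,x_2,1,\dots,1)$ are supported on $E$. The second condition says that for every $a$
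\[ \sum_b\varphi(a,b)=\hbar\sum_{a'}\varphi(a',a)+c\,\delta_{a,r_e}, \]
where the sums converge absolutely at each order in $\hbar$. For $a=a_0:=r_e$ the right side is $c$, so $\varphi(a_0,a_1)\ne0$ for some $a_1$. If $\varphi(a_{k-1},a_k)\neq0$, then for $a=a_k$ the right side is $\hbar\,\varphi(a_{k-1},a_k)$. So $\varphi(a_k,a_{k+1})\ne0$ for some $a_{k+1}$. Hence $U_e$ has an infinite branch.

\medskip\noindent
Step 2. We rewrite \eqref{eq:dioph} as a first order system. The unknowns are $f_\nu$ for $|\nu|\le\deg P$, with $f_0=f$, together with $h$, $h_k$ and $h_{kj}$ for $k=1,2$ and $j\ne k$. The index $j$ runs from $1$ to $m$. The equations are
\begin{gather*}
f_{\nu+1_j}=\theta_jf_\nu \quad (|\nu|<\deg P), \qquad \sum\nolimits_\nu P_\nu f_\nu=0, \\
\theta_jh_k=0 \quad (j\ne k), \qquad f_0=h_k+\sum\nolimits_{j\ne k}(x_j-1)h_{kj}, \\
h_1-\hbar h_2+(x_1-x_2)h=c\,x_1^{r_e}.
\end{gather*}
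A solution of \eqref{eq:dioph} over $\Q[x_1,\dots,x_m][[\hbar]]$ extends to a solution of this system over the same ring. Conversely, on the unit torus the second line forces $h_k$ to be the function obtained from $f_0$ by setting $x_j=1$ for $j\ne k$. Putting $x_1=x_2$ in the last line, we see that $f_0$ satisfies \eqref{eq:dioph}.

The system has the form $(L_0+\sum_jL_j\theta_j)u=c\,g_e$. Here $L_1,\dots,L_m$ are constant matrices, and $L_0$ is a polynomial matrix of degree $1$ in $\hbar$. None of them depends on $e$.

\medskip\noindent
Step 3. Now use the variable $x_0$ to remove the terms of order zero. Consider
\begin{equation} \label{eq:homog}
\Bigl(L_0\theta_0+\sum\nolimits_jL_j\theta_j\Bigr)\tilde u=c\,x_0\,g_e .
\end{equation}
A solution $u$ of the system of Step 2 gives the solution $\tilde u=x_0u$. Conversely, if $\tilde u$ solves \eqref{eq:homog} on the unit torus, then its Fourier coefficient of $x_0$ solves the system of Step 2.

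Each entry of the operator in \eqref{eq:homog} is a complex vector field. We pass to real coordinates and separate real and imaginary parts. With $c=1$ this gives a transport system, in which the $M_j$ are all the elementary matrices and the $\xi_j$ are the corresponding entries. We make it radial. Only its right side depends on $e$.

Let $\omega$ and $\omega_e$ be the formal Poisson brackets of Section \ref{sec:constr} for $\ep=0$ and $\ep=1$. They have degree at most $2$ in $\hbar$, the bracket $\omega$ is independent of $e$, and $\omega_e$ is computable from $e$. If $U_e$ has an infinite branch, they are gauge equivalent by Proposition \ref{prop:gauge}.

Suppose conversely that they are gauge equivalent on some function algebra. Theorem \ref{thm:converse} gives a smooth solution of $L(u)=cg$ with $c\ne0$. The transport system is real, so by taking real or imaginary parts we may assume that $u$ and $c$ are real. This gives a solution of \eqref{eq:homog} on the unit torus. By Steps 1 and 2, the tree $U_e$ has an infinite branch. The same argument applies to the star products \eqref{eq:star}.
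\end{proof}

\end{document}
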